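\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tGL}{\widetilde{\mathrm{GL}}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\angles}[1]{\langle #1\rangle}
\newcommand{\gam}{\boldsymbol{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bs}{\mathbf{s}}
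\newcommand{\Gell}{\Gamma_{\mathrm{ell}}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{A closed formula for the Goldberg-Shahidi pairing\\ of even orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a special orthogonal group in $2n$ variables over a $p$-adic field. The elliptic Goldberg-Shahidi pairing integrates a character of $G$ against a twisted character of $\GL(2n)$. W.-W.~Li computed it for supercuspidal representations, when $G$ is quasisplit and the representation of $\GL(2n)$ does not come from $\SO(2n+1)$. Using Arthur's classification, we compute it for all tempered representations, with neither restriction. The answer is a quotient of gamma factors whose sign involves the Gross-Prasad root number. The main step is a $p$-adic analogue of Cauchy's determinant, which gives the elliptic inner product of the stable discrete series characters of $\SO(2n)$ and $\SO(2n+1)$.
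\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{History}
Let $(V,q)$ be a quadratic space of dimension $2n$ over a $p$-adic field $F$, other than the hyperbolic plane, and put $G=\SO(V,q)$. Take supercuspidal representations $\pi$ of $\GL(2n)$ and $\sigma$ of $G$, with $\pi$ selfdual. Whether $\pi\boxtimes\sigma$ induces irreducibly to $\SO(6n)$ is decided by the residue of an intertwining operator. Shahidi \cite{Sh95} and Goldberg-Shahidi \cite{GS98} expressed this residue by a pairing of matrix coefficients, which was later reworked by Spallone \cite{Sp11} and Mitra-Spallone \cite{MS18}. The elliptic part of the pairing is a multiple of
\[
\cB(\sigma,\tpi)=\int_{\Gell(G)} I(\sigma,\gamma)\,I(\tpi,\delta_\gamma)\dd\gamma .
\]
Here $\gamma$ runs over the regular elliptic classes, $I(\sigma,\cdot)$ and $I(\tpi,\cdot)$ are the normalized character and twisted character, and $\delta_\gamma$ is the bilinear form $q((\gamma-1)^{-1}\cdot|\cdot)$.

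Goldberg and Shahidi expected $\cB$ to detect twisted endoscopic transfer. For $n=1$, Shahidi and Spallone \cite{SS10} proved this when $\pi$ is of orthogonal type, and found that $\cB$ never vanishes when $\pi$ is of symplectic type. Li \cite[Theorem 6.5.2]{Li13} evaluated $\cB$ for every $n$ under three hypotheses: both representations are supercuspidal, $G$ is quasisplit, and $\pi$ does not come from $\SO(2n+1)$. The last hypothesis turns $\cB$ into an inner product of two characters of $G$, so that Schur orthogonality applies. Without it one has to integrate characters of two different groups against each other.

\paragraph{Goal of this article}
We remove all three hypotheses and give the exact value of $\cB$. For a discrete orthogonal parameter $\xi$ and a discrete symplectic parameter $\phi$, both of dimension $2m$, put
\begin{equation}\label{eq:C}
\cC(\xi,\phi):=(\det\xi)(-1)^m\,\eps(\xi\otimes\phi)
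\left|\frac{\gam(0,\wedge^2\xi)\,\gam(0,\Sym^2\phi)}{\gam(0,\xi\otimes\phi)}\right| ,
\end{equation}
where $\eps$ denotes the root number and $\gam$ the gamma factor.

Let $\sigma$ and $\pi$ be irreducible and tempered, with parameters $\xi$ and $\phi\simeq\phi^\vee$. Our main result, Theorem \ref{thm:main}, says that $\cB(\sigma,\tpi)\neq0$ exactly when
\[
\phi=\phi_O\oplus\phi_S,\qquad \xi=\phi_O\oplus\xi',
\]
with $\phi_O$, $\xi'$ discrete orthogonal and $\phi_S$ discrete symplectic. In that case
\[
\cB(\sigma,\tpi)=\frac{2^{r(\phi_O)}}{|\cS_\xi|}\,\angles{\bs_{\phi_O},\sigma}\,
\frac{\eps(\det\xi')}{\eps(\det\xi)}\;\cC(\xi',\phi_S).
\]
Here $r(\cdot)$ counts irreducible summands, and $\angles{\cdot,\sigma}$ is the character of the component group $\cS_\xi$ attached to $\sigma$. Li's theorem belongs to the case $\phi_S=0$.

The number $\cC(\xi,\phi)$ is itself the inner product of two stable characters, one of $\SO(2m)$ and one of $\SO(2m+1)$ (Theorem \ref{thm:cauchy}). For real groups, the Weyl character formula reduces such an inner product to the Cauchy determinant
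\[
\det\Big(\int_0^\pi\cos(a_it)\sin(b_jt)\dd t\Big)=\det\Big(\frac{b_j}{b_j^2-a_i^2}\Big),
\qquad a_i\in\Z,\quad b_j\in\tfrac12+\Z ,
\]
and \eqref{eq:C} is the counterpart of Cauchy's product formula. One consequence is that the numbers \eqref{eq:C}, divided by suitable powers of $\sqrt2$, form an infinite orthogonal matrix (Corollary \ref{cor:matrix}).

The proof has three steps.
\begin{enumerate}
\item Along $\gamma\mapsto\delta_\gamma$, the twisted transfer factor for $\SO(2a)\times\SO(2b+1)$ equals the ordinary one for $\SO(2a)\times\SO(2b)$. This follows from Waldspurger's formulas \cite{Wa10}, and Li used the case $b=0$. It reduces the problem to the stable inner product. Similar manipulations occur in Waldspurger's proof of the Gross-Prasad conjecture \cite{Wa12}.
\item When $\phi$ has $r$ summands, we relate $\cB$ to an $r$-fold residue of an intertwining operator. The idea of combining Shahidi's calculation with the Plancherel formula of $\GL(2n)$, so as to reach reducible parameters, is due to Beuzart-Plessis \cite{BP25}, who built on \cite{HII08,BP21}. He applied it to a Siegel parabolic subgroup and a singular orbital integral. Here the factor $G$ is present, and a truncation argument is needed.
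\item This leaves one unknown constant. Its modulus is eliminated by the case $\phi=\xi$, and its argument is read off from Steinberg representations.
\end{enumerate}
As in \cite{Li13}, Arthur's classification \cite{Ar13} is taken as given; see \cite{AGIKMS} for the results on which it rests. For non-quasisplit $G$ we use its extension in \cite{MR18}. Other classical groups, and blocks of unequal size, are not treated here.

\paragraph{Structure of this article}
Notation is fixed in \S\ref{sec:notation}. In \S\ref{sec:harmonic} we define the pairing and quote the harmonic analysis we need. The first step is carried out in \S\ref{sec:endoscopy} and the second in \S\ref{sec:residue}. The main theorems are proved in \S\ref{sec:main}.

\section{Notations and conventions}\label{sec:notation}

\paragraph{Local fields}
The field $F$ is a finite extension of $\mathbb{Q}_p$, with $p$ arbitrary. It has uniformizer $\varpi$, residual cardinality $q_F$, and a fixed nontrivial additive character $\psi_F$. We identify algebraic groups with their groups of $F$-points.

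\paragraph{Quadratic spaces}
We keep $(V,q)$ and $G$ as in the introduction, so the center of $G$ is compact. Let $\chi_V$ be the discriminant character, and let $X^*$ be the adjoint of $X\in\mathrm{End}(V)$. The conjugate of a representation $\sigma$ of $G$ by a reflection is denoted by $\sigma^\dagger$. Haar measures on $G$ and $\GL(V)$ are fixed, and $d(\sigma)$ is the formal degree. Compact tori have mass $1$.

\paragraph{Parameters}
A parameter is a finite-dimensional continuous unitary representation of $\mathrm{W}_F\times\mathrm{SU}(2)$. Write $[a]$ for the irreducible representation of $\mathrm{SU}(2)$ of dimension $a$. A parameter $\phi$ is \emph{elliptic} if it is a sum of $r(\phi)$ pairwise distinct irreducible selfdual parameters. We then write $\phi=\phi_O\oplus\phi_S$, separating the orthogonal and the symplectic summands. Let $\Phi^+(2m)$, resp.\ $\Phi^-(2m)$, be the set of elliptic parameters of dimension $2m$ with $\phi=\phi_O$, resp.\ $\phi=\phi_S$. These are the discrete parameters of the introduction.

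Put $\eps(\rho)=\eps(\frac12,\rho,\psi_F)$ and $\gam(s,\rho)=\eps(s,\rho,\psi_F)L(1-s,\rho^\vee)/L(s,\rho)$. The order of $\gam(s,\rho)$ at $s=0$ is the multiplicity of the trivial representation in $\rho$. Hence \eqref{eq:C} is a nonzero real number for $\xi\in\Phi^+(2m)$ and $\phi\in\Phi^-(2m)$. It equals $1$ if $m=0$. If $\rho$ is selfdual, then $L(s,\rho)>0$ for $s>0$, so
\begin{equation}\label{eq:phase}
\gam(s,\rho)=\eps(\rho)\,|\gam(s,\rho)|,\qquad 0<s<1 .
\end{equation}
For a representation $\rho$ of $\mathrm{W}_F$ with inertia invariants $\rho^I$, one has
\begin{equation}\label{eq:epsa}
\eps(\rho\boxtimes[a])=\eps(\rho)^a\det(-\mathrm{Frob}\,|\,\rho^I)^{a-1}.
\end{equation}
We shall also need
\begin{equation}\label{eq:wedge}
\eps(\wedge^2\phi)=1,\qquad \phi\in\Phi^-(2m).
\end{equation}
Indeed, by \eqref{eq:epsa} an orthogonal parameter has the same root number as its restriction to $\mathrm{W}_F$. The restriction of $\wedge^2\phi$ has finite image and factors through a compact symplectic group, which is connected and simply connected. Its first two Stiefel-Whitney classes therefore vanish, and Deligne's theorem \cite{De76} gives \eqref{eq:wedge}.

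\section{Twisted harmonic analysis}\label{sec:harmonic}

\subsection{Elliptic classes}
Let $\tGL(V)$ be the twisted space of non-degenerate bilinear forms on $V$, with actions $x\delta y=\delta(x^{-1}\cdot|y\,\cdot)$. For $\gamma\in G$ without the eigenvalue $1$, put
\[
a(\gamma)=(\gamma-1)^{-1},\qquad \delta_\gamma=q(a(\gamma)\cdot|\cdot),\qquad j(\gamma)=|\det(1-\gamma)|^{1/2}.
\]
The map $\gamma\mapsto\delta_\gamma$ is the section of the Goldberg-Shahidi norm used in \cite[\S6.2]{Li13}.

We recall the parametrization of classes from \cite[\S1.3]{Wa10} and \cite[\S4.2]{Li13}. Let $\cX_m$ be the set of monic separable polynomials $P$ over $F$, of degree $2m$, whose irreducible factors are self-reciprocal of even degree. Let $\nu(P)$ be the number of these factors. The algebra $L=F[y]/(P(y))=\prod_iL_i$ has the involution $\tau:y\mapsto y^{-1}$, with fixed algebra $L_\pm=\prod_iL_{\pm,i}$. Let $\sgn_i$ be the quadratic character attached to $L_i/L_{\pm,i}$. These characters identify $L_\pm^\times/N_{L/L_\pm}(L^\times)$ with $\{\pm1\}^{\nu(P)}$. Sums over $c$ will run over this group.

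The quadratic form $q_c(v|v')=\tr_{L/F}(c\,\tau(v)v')$ has a discriminant character $\chi_P$ independent of $c$. Outside sets of measure zero, the classes are as follows.
\begin{itemize}
\item The elliptic $\Or(V,q)$-classes in $G$ correspond to the pairs $(P,c)$ with $P\in\cX_n$ and $q_c\simeq q$, through $\gamma=y$. Each consists of two $G$-classes.
\item The elliptic classes in $\tGL(V)$ correspond to all pairs $(P,c)$ with $P\in\cX_n$. The class $\delta(P,c)$ is that of $\tr_{L/F}(x\,\tau(v)v')$, where $\tau(x)=c/(y-1)$. Thus $x/\tau(x)=-y$.
\end{itemize}
If $\gamma$ corresponds to $(P,c)$, then $\delta_\gamma$ lies in $\delta(P,c)$. Both centralizers are the norm one torus $L^1$.

Give $\cX_m$ the measure for which the characteristic polynomial maps $L^1\dashrightarrow\cX_m$ preserve measures locally. The point $\cX_0$ has mass $1$. For functions on $\cX=\bigsqcup_m\cX_m$ put
\[
(\alpha,\beta)=\int_{\cX}2^{\nu(P)}\alpha(P)\beta(P)\dd P .
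\]
The set $\Gamma(G)$ of regular semisimple classes and its elliptic part $\Gell(G)$ carry the usual measure $\sum_T|W(G,T)|^{-1}\int_T$.

\subsection{Characters and orbital integrals}
Let $D(\gamma)$ be the absolute value of the Weyl discriminant of $G$. For regular $\delta\in\tGL(V)$ put $D(\delta)=|\det(1-\Ad_\delta\,|\,\mathfrak{gl}(V)/\mathfrak t)|$, as in \cite[\S4.5]{KS99}, where $\mathfrak t$ is the Cartan subalgebra containing the centralizer of $\delta$. This is the discriminant of the corresponding class in $\SO(2n+1)$, so
\begin{equation}\label{eq:disc}
D(\delta_\gamma)^{1/2}=j(\gamma)D(\gamma)^{1/2}.
\end{equation}
Characters and orbital integrals multiplied by $D^{1/2}$ are written $I(\sigma,\gamma)$, $I(\tpi,\delta)$, $I(\gamma,h)$ and $I(\delta,f)$.

Fix the symplectic base point $\tilde\theta\in\tGL(V)$ and the $\Ad_{\tilde\theta}$-stable splitting of $\GL(V)$ chosen in \cite[\S\S4.1, 4.4]{Li13}. An irreducible selfdual tempered $\pi$ extends to a unitary representation $\tpi$ of $\tGL(V)$ such that $\tpi(\tilde\theta)$ fixes the Whittaker functional. In particular $\tpi(\tilde\theta)^2=1$.

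\begin{definition}
For such $\pi$, and for an irreducible representation $\sigma$ of $G$, set
\[
\cB(\sigma,\tpi)=\int_{\Gell(G)}I(\sigma,\gamma)\,I(\tpi,\delta_\gamma)\dd\gamma .
\]
\end{definition}

We identify $\GL(V)$ with $\tGL(V)$ by $g\mapsto gq$. Conjugation then becomes $g\mapsto ZgZ^*$. The form $a(\gamma)q$ is isometric to $\delta_{\gamma^{-1}}$, and $\gamma^{-1}$ is $\Or(V,q)$-conjugate to $\gamma$. Hence, for almost all $\gamma$ in a maximal torus $T$ of $G$,
\begin{equation}\label{eq:orb}
I(\delta_\gamma,f)=j(\gamma)D(\gamma)^{1/2}\int_{\GL(V)/T}f(Za(\gamma)Z^*)\dd Z .
\end{equation}

Let $\|\cdot\|$ be the operator norm attached to a lattice in $V$. Put $\|g\|_\pm=\max(\|g\|,\|g^{-1}\|)$ and $\varsigma(g)=1+\log\|g\|_\pm$. Let $\Xi$ denote Harish-Chandra's function on either group. A measurable function is \emph{rapidly decreasing} if it is $\ll\Xi\varsigma^{-d}$ for every $d$. It is a Schwartz function if it is also bi-invariant under a compact open subgroup.

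\begin{theorem}\label{thm:harm}
\begin{enumerate}
\item If $f\in C_c^\infty(\tGL(V))$ is annihilated by all tempered twisted characters, then it is annihilated by all invariant distributions.
\item If the parameter of $\pi$ is not elliptic, then $I(\tpi,\cdot)$ vanishes on the elliptic set. The remaining $I(\tpi,\cdot)$, restricted to the elliptic set, span exactly the space of functions $I(\cdot,f)$, where $f\in C_c^\infty(\tGL(V))$ has vanishing non-elliptic regular orbital integrals.
\item There is $d$ such that the normalized orbital integrals of $\Xi\varsigma^{-d}$ are $\ll(\varsigma+|\log D|)^d$ on each maximal torus of $G$ or $\tGL(V)$. The normalized character of a square-integrable representation of $G$ satisfies the same bound.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is \cite[Th\'eor\`eme 5.5]{MW18} combined with the density of regular orbital integrals \cite[\S4.5]{Li13}. For the second, see \cite[Th\'eor\`emes 7.2, 7.3]{MW18}; if the parameter is not elliptic, $\tpi$ is induced from a proper Levi subspace. The third consists of Harish-Chandra's estimates \cite{Cl91} and their twisted version \cite[\S4]{MW18}.
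\end{proof}

Put $\ell(\gamma)=1+\big|\log|\det(1-\gamma)|\big|$. Let $\sigma$ be square-integrable, and let $h$ and $f$ be rapidly decreasing on $G$ and $\GL(V)$. Then
\begin{equation}\label{eq:conv}
\int_{\Gamma(G)}\ell(\gamma)^d\big(|I(\sigma,\gamma)|+I(\gamma,|h|)\big)\,I(\delta_\gamma,|f|)\dd\gamma<\infty\qquad\text{for all }d .
\end{equation}
To see this, let $\gamma\in T$ and $g=Za(\gamma)Z^*$. Then $-g^{-1}g^*$ has the same eigenvalues as $\gamma$, so $\varsigma(\gamma)\ll\varsigma(g)$. The bound for $I(\delta_\gamma,|f|)$ may therefore be multiplied by any negative power of $\varsigma(\gamma)$. Moreover $D$ and $j^2$ are products of factors $|1-\alpha(\gamma)|$, with $\alpha$ a nontrivial character of $T$. So the integral of any power of $\ell+|\log D|$ over a coset of the maximal compact subgroup of $T$ grows at most polynomially in $\varsigma$.

\section{Endoscopy}\label{sec:endoscopy}

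\subsection{Comparison of transfer factors}
For $P\in\cX_n$ and a factorization $P=P_1P_2$ into monic polynomials, put
\[
\Delta_{P_1}(P,c)=\prod_{i:\,P_1(y_i)=0}\sgn_i\Big(c_i\,P'(y_i)\,P(-1)\,y_i^{1-n}\,\frac{1+y_i}{y_i-1}\Big).
\]
Let $K/F$ be the quadratic algebra attached to $\chi_V$. Let $q^*$ be the sum of $2(-1)^{n-1}N_{K/F}$ and $n-1$ hyperbolic planes. Set $e_V=1$ if $q\simeq q^*$, and $e_V=-1$ otherwise. By \cite[Corollary 4.4.7]{Li13},
\begin{equation}\label{eq:hasse}
q_c\simeq q\iff \chi_P=\chi_V\ \text{ and }\ \Delta_P(P,c)=e_V .
\end{equation}
We regard $G$ as a pure inner form of $\SO(q^*)$. We give $\SO(q^*)$ a splitting whose invariant $\eta$, in the sense of \cite[\S1.6]{Wa10}, equals $2$. This is possible by \cite[Lemma 4.4.5]{Li13}. Transfer factors are taken relative to the chosen splittings, without the term $\Delta_{IV}$.

\begin{lemma}\label{lem:transfer}
Let $\deg P_1=2a$ and $\deg P_2=2b$. Consider the twisted transfer factor for $\SO(2a)\times\SO(2b+1)$ and $\tGL(V)$, and the ordinary transfer factor for $\SO(2a)\times\SO(2b)$ and $G$. At corresponding classes with parameters $(P_1,P_2)$ and $(P,c)$, both are equal to $\Delta_{P_1}(P,c)$.
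\end{lemma}
\begin{proof}
By \cite[\S1.10]{Wa10}, each factor is the product of $\sgn_i(C_i)$ over the irreducible factors of $P_1$, where respectively
\[
C_i=\eta\,x_i^{-1}P'(y_i)P(-1)y_i^{1-n}(1+y_i),\qquad
C_i=2\eta\,c_iP'(y_i)P(-1)y_i^{1-n}\frac{1+y_i}{y_i-1}.
\]
In the first case $\eta=1$ by \cite[Lemma 4.4.4]{Li13}, and $x_i^{-1}$ differs from $\tau(x_i)=c_i/(y_i-1)$ by a norm. In the second case $2\eta$ is a square.
\end{proof}

For functions $\alpha$ on $\cX_a$ and $\beta$ on $\cX_b$ with $a+b=n$, extended by zero to $\cX$, define
\[
(\alpha*\beta)(P,c)=\sum_{P=P_1P_2}\Delta_{P_1}(P,c)\,\alpha(P_1)\beta(P_2).
\]

\begin{lemma}\label{lem:star}
For two such pairs of square-integrable functions,
\begin{equation}\label{eq:star1}
\int_{\cX_n}\sum_c(\alpha*\beta)(\alpha'*\beta')\dd P=(\alpha,\alpha')(\beta,\beta').
\end{equation}
If $\alpha*\beta$ is supported where $\chi_P=\chi_V$, then
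\begin{equation}\label{eq:star2}
\int_{\Gell(G)}(\alpha*\beta)(\alpha'*\beta')\dd\gamma=(\alpha,\alpha')(\beta,\beta')+e_V(\beta,\alpha')(\alpha,\beta').
\end{equation}
\end{lemma}
\begin{proof}
The sum $\sum_c\Delta_{P_1}\Delta_{Q_1}$ equals $2^{\nu(P)}$ if $P_1=Q_1$, and $0$ otherwise. Multiplication $\cX_a\times\cX_b\dashrightarrow\cX_n$ preserves measures locally. This gives \eqref{eq:star1}. By \eqref{eq:hasse}, and since each $\Or(V,q)$-class splits in two, the integral over $\Gell(G)$ is obtained by inserting $1+e_V\Delta_P$ in the left side of \eqref{eq:star1}. Finally $\Delta_P\cdot(\alpha*\beta)=\beta*\alpha$.
\end{proof}

\subsection{Character relations}\label{sec:char}
We use the following form of the local Langlands correspondence. See \cite[Theorems 1.5.1, 2.2.1, 2.2.4, 8.4.1]{Ar13}, and \cite{MR18} when $G$ is not quasisplit.

An irreducible tempered $\sigma$ has an orthogonal parameter $\xi$ of dimension $2n$ and determinant $\chi_V$. Let $\cS_\xi$ be the component group of its centralizer in $\SO(2n,\C)$. Let $\Pi_\xi$ be the set of orbits $\{\sigma,\sigma^\dagger\}$ with parameter $\xi$. The chosen splitting of $\SO(q^*)$ and $\psi_F$ determine a bijection $\sigma\mapsto\angles{\cdot,\sigma}$ from $\Pi_\xi$ onto the set of characters of $\cS_\xi$ taking the value $e_V$ at $-1$. The representation $\sigma$ is square-integrable if and only if $\xi\in\Phi^+(2n)$. In that case $\sigma\simeq\sigma^\dagger$ if and only if $\xi$ has a summand of odd dimension.

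We regard stable characters as functions on $\cX$.
\begin{itemize}
\item For $\phi\in\Phi^-(2m)$, let $S_\phi(P)$ be the sum of the normalized characters in the packet of $\phi$ on the split $\SO(2m+1)$, at an element whose eigenvalues are $1$ and the roots of $P$.
\item For $\xi\in\Phi^+(2m)$ and $\chi_P=\det\xi$, let $S_\xi(P)=\sum_{\Pi_\xi}\big(I(\sigma,\gamma)+I(\sigma^\dagger,\gamma)\big)$. This is computed on the quasisplit group, at an element $\gamma$ with characteristic polynomial $P$. Put $S_\xi(P)=0$ if $\chi_P\neq\det\xi$.
\end{itemize}
For $m=0$ both functions are $1$. For a non-elliptic orthogonal $\xi$ put $S_\xi=0$. All these functions are bounded. They are real, because $\gamma$ and $\gamma^{-1}$ have the same characteristic polynomial.

If $\xi=\xi_1\oplus\xi_2$ with $\xi_1,\xi_2$ orthogonal of even dimension, let $\bs_{\xi_1}\in\cS_\xi$ be the class of the involution which is $-1$ on $\xi_1$ and $1$ on $\xi_2$. By the Weyl integration formula and Lemma \ref{lem:transfer}, the endoscopic character identities read as follows on the elliptic set.

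\begin{theorem}[Arthur, M\oe glin-Renard]\label{thm:char}
If $\pi$ has elliptic parameter $\phi$, then
\begin{equation}\label{eq:tw}
I(\tpi,\delta(P,c))=\eps(\det\phi_O)^{-1}\,(S_{\phi_O}*S_{\phi_S})(P,c).
\end{equation}
If $\gamma\in G$ corresponds to $(P,c)$, then
\begin{equation}\label{eq:ord}
\sum_{\Pi_\xi}\angles{\bs_{\xi_1},\sigma}\big(I(\sigma,\gamma)+I(\sigma^\dagger,\gamma)\big)
=\frac{\eps(\det\xi_1)\,\eps(\det\xi_2)}{\eps(\det\xi)}\,(S_{\xi_1}*S_{\xi_2})(P,c).
\end{equation}
\end{theorem}
The root numbers come from the Whittaker normalization of the transfer factors. The quotient in \eqref{eq:ord} is a sign.

\begin{remark}\label{rem:norm}
Formula \eqref{eq:tw} differs from \cite[Corollary 5.3.3]{Li13} in two normalizations. First, the discriminant used there is $|2|^n$ times our $D(\delta)$. Second, we sum over the stable classes of the endoscopic group rather than over their outer orbits, which is why $S_\xi$ has no factor $\frac12$. For $n=1$ and $\phi_S=0$, \eqref{eq:tw} is the identity of Labesse-Langlands \cite{LL79}.
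\end{remark}

\begin{lemma}\label{lem:orth}
If $\rho,\rho'$ both lie in $\Phi^+(2m)$, or both in $\Phi^-(2m)$, then $(S_\rho,S_{\rho'})$ equals $2^{r(\rho)}$ for $\rho\simeq\rho'$, and $0$ otherwise.
\end{lemma}
\begin{proof}
Let $m>0$ and $r=r(\rho)$. Square-integrable characters are orthonormal on the elliptic set \cite[Theorem 3]{Cl91}, so it is a matter of counting.

In the split $\SO(2m+1)$, there are $2^{\nu(P)-1}$ classes above $P$, and the packet has $2^{r-1}$ members.

In $\SO(2m)$, there are $2^{\nu(P)}$ classes above each $P$ of the right discriminant. If all summands of $\rho$ have even dimension, $\Pi_\rho$ consists of $2^{r-1}$ orbits, each contributing $2$. Otherwise it consists of $2^{r-2}$ orbits, each contributing $4$.
\end{proof}

\subsection{Reduction to a stable inner product}

\begin{proposition}\label{prop:reduce}
Let $\sigma$ be tempered with parameter $\xi$, and let $\pi$ have elliptic parameter $\phi$. If $\xi=\phi_O\oplus\xi'$ with $\xi'\in\Phi^+(\dim\phi_S)$, then
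\[
\cB(\sigma,\tpi)=\frac{2^{r(\phi_O)}}{|\cS_\xi|}\,\angles{\bs_{\phi_O},\sigma}\,\frac{\eps(\det\xi')}{\eps(\det\xi)}\,(S_{\xi'},S_{\phi_S}).
\]
If there is no such $\xi'$, then $\cB(\sigma,\tpi)=0$.
\end{proposition}
\begin{proof}
Every element of $\cS_\xi$ has the form $\bs_{\xi_1}$. The right side of \eqref{eq:ord} vanishes unless $\xi_1$ and $\xi_2$ are both elliptic. Such a pair is determined by $\bs_{\xi_1}$, since $\bs_{\xi_1}$ determines the parity of the multiplicity of each orthogonal summand in $\xi_1$. Fourier inversion on $\cS_\xi$ therefore gives, on $\Gell(G)$,
\[
I(\sigma,\cdot)+I(\sigma^\dagger,\cdot)=\frac1{|\cS_\xi|}\sum_{(\xi_1,\xi_2)}\angles{\bs_{\xi_1},\sigma}\,
\frac{\eps(\det\xi_1)\,\eps(\det\xi_2)}{\eps(\det\xi)}\;S_{\xi_1}*S_{\xi_2}.
\]
The sum is over the ordered pairs of elliptic orthogonal parameters of even dimension with $\xi_1\oplus\xi_2\simeq\xi$.

Multiply by \eqref{eq:tw} and integrate. The left side gives $2\cB(\sigma,\tpi)$, because the class of $\delta_\gamma$ depends only on the $\Or(V,q)$-class of $\gamma$. On the right apply \eqref{eq:star2}. Since $e_V\angles{\bs_{\xi_1},\sigma}=\angles{\bs_{\xi_2},\sigma}$, exchanging $\xi_1$ and $\xi_2$ shows that the two terms of \eqref{eq:star2} have the same sum. By Lemma \ref{lem:orth}, only $\xi_1=\phi_O$ contributes to the first of them.
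\end{proof}

\section{A multiple residue}\label{sec:residue}
In this section $\sigma$ is square-integrable, with parameter $\xi$. Fix a smooth unit vector $v$ of $\sigma$, and put $h(\gamma)=\angles{\sigma(\gamma)v,v}$. This is a Schwartz function. For a function $f$ on $\GL(V)$ and an integer $k\geq1$, define
\begin{equation}\label{eq:T}
\cT_k(f)=\iint_{\|Z\|\leq q_F^k,\ \|g\|\leq q_F^{2k}}f(g)\,h(\gamma)\,j(\gamma)\dd Z\dd\gamma,
\qquad g=Za(\gamma)Z^*,
\end{equation}
where $(Z,\gamma)\in\GL(V)\times G$. We shall compute $\lim_k\cT_k(f)$ in two ways.

\subsection{The geometric limit}

\begin{lemma}\label{lem:crude}
The integral of the absolute value in \eqref{eq:T} is
\[
\ll k^n\int_{\Gamma(G)}\ell(\gamma)^n\,I(\gamma,|h|)\,I(\delta_\gamma,\varsigma^n|f|)\dd\gamma ,
\]
uniformly in $k$ and $f$. In particular it is finite if $f$ is rapidly decreasing.
\end{lemma}
\begin{proof}
Apply the Weyl integration formula, replacing $\gamma$ by $x\gamma x^{-1}$ with $\gamma\in T$ and $x\in G/T$. Write $Zx=Z'u$ with $Z'\in\GL(V)/T$ and $u\in T$. Then $g=Z'a(\gamma)Z'^*$ does not depend on $u$, and the integral over $u$ is at most the volume of
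\[
\{u\in T:\|Z'ux^{-1}\|\leq q_F^k\}.
\]
If $u_0,u_1$ lie in this set, Cramer's rule gives $\|xu_0^{-1}u_1x^{-1}\|\leq q_F^{2nk}|\det Z'|^{-1}$. This also bounds the eigenvalues of $u_0^{-1}u_1$. Since $|\det Z'|^2=|\det g|\,|\det(1-\gamma)|$, the volume is $\ll(k\,\varsigma(g)\,\ell(\gamma))^n$, uniformly in $x$. Now use \eqref{eq:orb} and \eqref{eq:conv}.
\end{proof}

For a compact subgroup $K$ of $G$, let $e_K$ be the orthogonal projection onto the $K$-fixed vectors. Put $K_m=\{x\in G:\|x-1\|\leq q_F^{-m}\}$.

\begin{lemma}\label{lem:decay}
There are $A,\eta>0$ such that
\[
\int_G\|e_{K_m}\sigma(x)v\|^2\,\|x\|^\eta\dd x\ll q_F^{Am},\qquad m\geq1 .
\]
\end{lemma}
\begin{proof}
Fix a minimal parabolic subgroup, with modulus character $\delta_0$. For each simple root $\alpha$, choose $a_\alpha$ in the maximal split torus such that $|\alpha(a_\alpha)|<1$ and the other simple roots are trivial on $a_\alpha$. For a suitable compact set $C$, the group $G$ is covered by the sets $CaC$, where $a=\prod a_\alpha^{m_\alpha}$ with $m_\alpha\geq0$. Moreover $\mathrm{vol}(CaC)\ll\delta_0(a)^{-1}$. After increasing $m$ by a constant and replacing $v$ by finitely many vectors, it suffices to prove
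\[
\|e_{K_m}\sigma(a)v\|\ll q_F^{O(m)}\,\delta_0(a)^{1/2}\|a\|^{-\eta}.
\]

Choose a compact open subgroup $K$ which fixes $v$ and has an Iwahori factorization for every standard parabolic subgroup. Let $l$ be a large fixed multiple of $m$. Write $a=a'b$ with $a'=\prod a_\alpha^{\min(m_\alpha,l)}$. Let $U'$ be the unipotent radical of the standard parabolic subgroup whose Levi factor has simple roots $\{\alpha:m_\alpha\leq l\}$.

Then $a'(K\cap U')a'^{-1}\subset K_m$. Also $b$ is central in the Levi factor, and $\sigma(b)v$ is fixed by the intersection of $K$ with the opposite parabolic subgroup. Hence
\[
\|e_{K_m}\sigma(a)v\|\leq\|e_{K\cap U'}\sigma(b)v\|=\|e_K\sigma(b)v\|\ll\delta_0(b)^{1/2}\|b\|^{-\eta}.
\]
The last bound is Casselman's criterion \cite[\S4.4]{Ca95}, applied to finitely many matrix coefficients. Finally $\|a'\|$ and $\delta_0(a')^{-1}$ are at most $q_F^{O(m)}$.
\end{proof}

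By \eqref{eq:conv}, the formula
\[
\Lambda_\sigma(f)=\int_{\Gamma(G)}I(\sigma,\gamma)\,I(\delta_\gamma,f)\dd\gamma
\]
defines an invariant linear form on the Schwartz space of $\tGL(V)$.

\begin{proposition}\label{prop:geom}
For every Schwartz function $f$, we have $\lim_{k\to\infty}\cT_k(f)=d(\sigma)^{-1}\Lambda_\sigma(f)$.
\end{proposition}
\begin{proof}
Put $R=e^{\sqrt k}$. Let $f_R$ be the product of $f$ with the indicator function of
\[
\Omega_R=\{g:\|g\|_\pm\leq R,\ |\det(1+g^{-1}g^*)|\geq R^{-1}\}.
\]
For $g=Za(\gamma)Z^*$, the determinant here is $\det(1-\gamma)$. So $\varsigma(g)\ell(\gamma)\geq\sqrt k$ outside $\Omega_R$, and
\[
|f-f_R|(g)\leq k^{-n-1}\big(\varsigma(g)\ell(\gamma)\big)^{2n+2}|f(g)|.
\]
Lemma \ref{lem:crude} and \eqref{eq:conv} give $\cT_k(f-f_R)\ll k^{-1}$.

It remains to treat $\cT_k(f_R)$. For large $k$ the condition $\|g\|\leq q_F^{2k}$ holds on $\Omega_R$. Put $F_Z(\gamma)=j(\gamma)f_R(Za(\gamma)Z^*)$, extended by zero to $G$. Then $F_{Zx}(\gamma)=F_Z(x\gamma x^{-1})$ for $x\in G$.

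Suppose that $F_Z\neq0$. Since $a(\gamma)+a(\gamma)^*=-1$, we have $ZZ^*=-(g+g^*)$ for some $g\in\Omega_R$. Thus $\|ZZ^*\|_\pm\leq R^{O(1)}$. Fix an orthogonal basis of $V$. Gram-Schmidt orthogonalization with pivoting makes $ZZ^*$ diagonal, after multiplying $Z$ on the left by an element of a fixed compact set. A further diagonal matrix $t$, with $\|t\|_\pm\leq R^{O(1)}$, brings $ZZ^*$ into a fixed finite set. Consequently the coset $ZG$ has a representative $Z_0$ with $\|Z_0\|_\pm\leq R^{O(1)}$. In particular these cosets fill a set of volume at most $R^{O(1)}$ in $\GL(V)/G$.

On the support of $F_{Z_0}$ we have $\|a(\gamma)\|_\pm\leq R^{O(1)}$. It follows that $F_{Z_0}$ has compact support and $\|F_{Z_0}\|_{L^1}\leq R^{O(1)}$. It also follows that moving $\gamma$ within $K_m\gamma K_m$ multiplies $a(\gamma)$ and $g$ by matrices within $R^{O(1)}q_F^{-m}$ of $1$. So $F_{Z_0}$ is bi-invariant under $K_m$ for some $m\ll\log R$. Now
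\[
\cT_k(f_R)=\int_{\GL(V)/G}\ \int_{\|Z_0x\|\leq q_F^k}\angles{\sigma(F_{Z_0})\sigma(x)v,\sigma(x)v}\dd x\dd Z_0 ,
\]
and the integrand is bounded by $R^{O(1)}\|e_{K_m}\sigma(x)v\|^2$. By Lemma \ref{lem:decay}, extending the inner integral to all of $G$ causes a total error $\ll R^{O(1)}q_F^{-\eta k}$, which tends to $0$.

By Schur's relations the extended inner integral is $d(\sigma)^{-1}\tr\sigma(F_{Z_0})$. The Weyl integration formula and \eqref{eq:orb} then give $\cT_k(f_R)=d(\sigma)^{-1}\Lambda_\sigma(f_R)+o(1)$. Finally $\Lambda_\sigma(f_R)\to\Lambda_\sigma(f)$, by \eqref{eq:conv} and dominated convergence.
\end{proof}

\subsection{The intertwining operator}\label{sec:inter}
For the rest of \S\ref{sec:residue}, $G$ is quasisplit with a fixed splitting, and $\sigma$ is generic for the associated Whittaker datum.

Let $G_1$ be the special orthogonal group of $V\oplus V\oplus V$ for the form $q(v_1|v_3')+q(v_2|v_2')+q(v_3|v_1')$. Its block upper triangular subgroup is $Q=MU$, where $M$ consists of the matrices $m(g,\gamma)=\mathrm{diag}(g,\gamma,g^{*-1})$. Put
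\[
u(X,Y)=\begin{pmatrix}1&X&Y\\0&1&-X^*\\0&0&1\end{pmatrix},\qquad
w=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\]
Then $U$ consists of the $u(X,Y)$ with $Y+Y^*+XX^*=0$, and $w\in G_1$.

We use the change of variables of \cite{GS98,Sp11}. If $X$ and $Y$ are invertible, matrix multiplication gives
\begin{equation}\label{eq:bruhat}
\begin{gathered}
w\,u(X,Y)\in U\,m(g,\gamma)\cdot w\,u(Z,g^*)\,w,\\
\gamma=1+X^*Y^{-1}X,\qquad Z=Y^{-1}X,\qquad g=Y^{*-1}=Za(\gamma)Z^* .
\end{gathered}
\end{equation}
Conversely, $Z=X^{*-1}(\gamma-1)$ and $Y=Xa(\gamma)X^*$, so $(Z,\gamma)$ are coordinates on a dense open subset of $U$. Up to a positive constant,
\begin{equation}\label{eq:jac}
\delta_Q(m(g,\gamma))^{1/2}\dd u=j(\gamma)\dd Z\dd\gamma .
\end{equation}
Indeed, $A=a(\gamma)+\frac12$ is skew, and $\dd u=|\det X|^{4n-1}\,\mathrm{d}^\times X\dd A$. The Cayley transform gives $\dd A=|\det(1-\gamma)|^{1-2n}\dd\gamma$. Finally $\delta_Q(m(g,\gamma))=|\det g|^{4n-1}$, and $|\det g|=|\det X|^{-2}|\det(1-\gamma)|$.

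Extend the splittings of $\GL(V)$ and $G$ to an $F$-splitting of $G_1$ for which $Q$ is standard. Let $w_1$ be the Weyl element of minimal length represented in $Mw$, and let $\tilde w$ be its Tits representative. The next lemma ensures that the central character of $\sigma$ does not enter our formula.

\begin{lemma}\label{lem:tits}
We have $\tilde w^{-1}=m(g_0,1)w$, where $g_0q\in F^\times\tilde\theta$.
\end{lemma}
\begin{proof}
Write $\tilde w^{-1}=m(g_0,\gamma_0)w$. Since $w_1$ permutes the simple roots of $M$, conjugation by $\tilde w$ preserves the splitting of $M$. Hence $\Ad_{g_0q}=\Ad_{\tilde\theta}$, and $\gamma_0$ is central in $G$.

Over $\bar F$, consider the automorphism of $G_1$ which preserves the splitting and exchanges the last two simple roots. It is conjugation by the reflection in an anisotropic vector $v_0$ of the middle copy of $V$. It fixes $w_1$. So $w_1$ has a reduced expression in which the last two simple reflections, which commute, occur only in adjacent pairs. It follows that $\tilde w$ is a product of unipotent elements commuting with the reflection. Each of them fixes $v_0$. Thus the central element $\gamma_0$ fixes $v_0$, and $\gamma_0=1$.
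\end{proof}

Let $\pi$ have elliptic parameter $\phi=\phi_1\oplus\dots\oplus\phi_r$, and put $n_i=\dim\phi_i$. Let $\pi_i$ be the square-integrable representation with parameter $\phi_i$. For $\lambda\in\C^r$, let $\pi_\lambda$ be induced from $\boxtimes_i\,\pi_i|\det|^{\lambda_i}$, realized on a fixed space. For $s>0$ and $t\in\R^r$, write $s+it=(s+it_1,\dots,s+it_r)$. For $\lambda=s+it$ set
\[
\cJ(\lambda)=\iint_{\|Z\|\leq1,\ \|g\|\leq1}h(\gamma)\,j(\gamma)\,\pi_\lambda(g)\dd Z\dd\gamma .
\]
Its matrix coefficients converge absolutely by Lemma \ref{lem:crude}, since $\Xi(g)|\det g|^s$ is rapidly decreasing on the set $\|g\|\leq1$.

\begin{proposition}\label{prop:pole}
Suppose that $\phi\in\Phi^-(2n)$ or $\phi=\xi$. Then $E(\lambda)=\lambda_1\cdots\lambda_r\,\cJ(\lambda)$ extends holomorphically to a neighborhood of $0$, and
\[
E(0)=c_1\,\omega_\pi(z)\,b(\phi,\xi)\,\tpi(q)^{-1},\qquad
b(\phi,\xi)=\lim_{s\to0}\frac{s^r}{\gam(s,\xi\otimes\phi)\,\gam(2s,\wedge^2\phi)} .
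\]
Here $\omega_\pi$ is the central character, and $c_1\in\C^\times$, $z\in F^\times$ do not depend on $\pi$ or $\sigma$.
\end{proposition}
\begin{proof}
Let $J(\lambda)\varphi(x)=\int_U\varphi(\tilde w^{-1}ux)\dd u$ be the standard operator on $\mathrm{Ind}_Q^{G_1}(\pi_\lambda\boxtimes\sigma)$. Let $\bar U_0$ be the compact open set of elements $w\,u(Z,g^*)\,w$ with $\|Z\|,\|g\|\leq1$. For a vector $e$ of $\pi$, let $\varphi_\lambda$ be the holomorphic section which is supported on $Q\bar U_0$ and equals $e\otimes v$ on $\bar U_0$. By \eqref{eq:bruhat}, \eqref{eq:jac} and Lemma \ref{lem:tits},
\begin{equation}\label{eq:JJ}
(1\otimes\angles{\cdot,v})\big(J(\lambda)\varphi_\lambda(1)\big)=c_0\,\pi_\lambda(g_0)\,\cJ(\lambda)e ,
\end{equation}
with $c_0>0$ independent of the representations.

Put $\phi_\lambda=\bigoplus\phi_i|\cdot|^{\lambda_i}$ and
\[
\varrho_\lambda=(\xi\otimes\phi_\lambda)\oplus\wedge^2\phi_\lambda,\qquad
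N(\lambda)=\frac{L(0,\varrho_\lambda)}{\eps(0,\varrho_\lambda,\psi_F)\,L(1,\varrho_\lambda)} .
\]
We use two facts about normalized operators. First, $N(\lambda)^{-1}J(\lambda)$ is holomorphic at imaginary $\lambda$. Second, its value at $0$, composed with the Whittaker normalized isomorphism $\tpi(\tilde\theta)\otimes1$, multiplies the Whittaker functional of the induced representation by a nonzero constant depending only on $G_1$, $\psi_F$ and $\dd u$. These are \cite[Proposition 2.3.1, Theorem 2.5.1]{Ar13}, which rest on \cite{Sh90}; see also \cite[Theorem 3.2]{At17} and \cite{AGIKMS}.

The factors $L(\lambda_i+\lambda_j,\phi_i\otimes\phi_j)$ with $i\neq j$ are regular at $0$, because the $\phi_i$ are distinct. Each product $L(\lambda_i,\xi\otimes\phi_i)L(2\lambda_i,\wedge^2\phi_i)$ has a simple pole at $\lambda_i=0$. The pole comes from the first factor if $\phi=\xi$, and from the second if $\phi\in\Phi^-(2n)$. Hence $\lambda_1\cdots\lambda_rN(\lambda)$ is holomorphic at $0$, with value $b(\phi,\xi)$. This proves the holomorphy of $E$.

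Next, the stabilizer of $\pi_1\boxtimes\dots\boxtimes\pi_r\boxtimes\sigma$ in the relative Weyl group of $G_1$ consists of sign changes. The $r$ poles just found show that the rank one Plancherel factors attached to the $r$ basic sign changes all vanish. So the $R$-group is trivial, and $\mathrm{Ind}_Q^{G_1}(\pi\boxtimes\sigma)$ is irreducible \cite{Si78}. The normalized self-intertwining operator is therefore the constant mentioned above. By \eqref{eq:JJ},
\[
\tpi(\tilde\theta)\,\pi(g_0)\,E(0)=c_1\,b(\phi,\xi).
\]
By Lemma \ref{lem:tits}, $q=g_1\tilde\theta$ with $g_1\in F^\times g_0^{-1}$. So $E(0)$ equals $c_1b(\phi,\xi)\tpi(q)$, up to the value of $\omega_\pi$ at a fixed scalar. Finally $\tpi(q)^2=\pi(g_1\Ad_{\tilde\theta}(g_1))$, and $g_1\Ad_{\tilde\theta}(g_1)$ is a scalar because $\Ad_q$ is an involution.
\end{proof}

\subsection{The spectral limit}
By Theorem \ref{thm:harm}, there is $f_\pi\in C_c^\infty(\tGL(V))$ whose normalized orbital integrals equal $I(\tpi,\cdot)$ on the elliptic set and vanish at the other regular elements. Thus
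\[
\Lambda_\sigma(f_\pi)=\cB(\sigma,\tpi).
\]
Apply the twisted Weyl integration formula, together with \eqref{eq:tw}, \eqref{eq:star1} and Lemma \ref{lem:orth}. They show that $\tr\tpi'(f_\pi)=0$ for every selfdual tempered $\pi'\not\simeq\pi$, and that
\begin{equation}\label{eq:pseudo}
\int_{\tGL(V)}f_\pi(\delta)\,\overline{\Theta_{\tpi}(\delta)}\dd\delta=\kappa\,2^r .
\end{equation}
Here $\Theta_{\tpi}$ is the twisted character, and $\kappa>0$ is a measure constant independent of $\pi$.

\begin{lemma}\label{lem:local}
Let $\mathcal U$ be a neighborhood of $\pi$ in the tempered dual of $\GL(V)$. There is a Schwartz function $f$ on $\GL(V)$ such that $\pi(f)=\pi(f_\pi)$, $\Lambda_\sigma(f)=\cB(\sigma,\tpi)$, and $\pi'(f)=0$ for all tempered $\pi'\notin\mathcal U$.
\end{lemma}
\begin{proof}
Let $\beta_1,\dots,\beta_l$ generate the ideal of regular functions, on the Bernstein component of $\pi$, which vanish at the cuspidal support of $\pi$. Let $\beta$ be the element of the Bernstein center equal to $\sum\beta_i^*\beta_i$ on this component and to $1$ on the others, where $\beta_i^*$ is the Hermitian adjoint. Then $\beta\geq0$ on the tempered dual.

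Tempered representations of $\GL(V)$ are generic, hence determined by their cuspidal support. So $\pi$ is the only tempered zero of $\beta$. The tempered part of a Bernstein component is compact, so $\{\beta<\epsilon\}\subset\mathcal U$ for some $\epsilon>0$.

By the Plancherel theorem \cite{Wa03}, a smooth function of $\beta$ acts on the Schwartz space, commuting with left and right translations. Choose $\zeta\in C_c^\infty((-\epsilon,\epsilon))$ equal to $1$ near $0$, and put $f=\zeta(\beta)f_\pi$. Then
\[
f_\pi-f=\zeta_1(\beta)\,\beta f_\pi,\qquad \zeta_1(t)=(1-\zeta(t))/t .
\]
The function $\beta f_\pi$ has compact support, and all its tempered twisted traces vanish. By Theorem \ref{thm:harm}, it is annihilated by the invariant distribution $f'\mapsto\Lambda_\sigma(\zeta_1(\beta)f')$. Hence $\Lambda_\sigma(f)=\Lambda_\sigma(f_\pi)$.
\end{proof}

\begin{theorem}\label{thm:residue}
There is $c_G\in\C^\times$, independent of $\pi$ and of the generic square-integrable representation $\sigma$, such that
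\begin{align}
\cB(\sigma,\tpi)&=c_G\,d(\sigma)\,\eps(\xi\otimes\phi)\left|\frac{\gam(0,\Sym^2\phi)}{\gam(0,\xi\otimes\phi)}\right|
&&\text{if }\phi\in\Phi^-(2n),\label{eq:resa}\\
|\cB(\sigma,\tpi)|&=|c_G|\,d(\sigma)\,\frac{2^{r(\xi)}}{|\gam(0,\wedge^2\xi)|}
&&\text{if }\phi=\xi .\label{eq:resb}
\end{align}
\end{theorem}
\begin{proof}
Since the $\pi_i$ are distinct, $t\mapsto\pi_{it}$ identifies a neighborhood of $0$ in $\R^r$ with a neighborhood of $\pi$ in the tempered dual. There the Plancherel measure is $\mu(t)\dd t/(2\pi)^r$, where $\mu$ is smooth and
\begin{equation}\label{eq:planch}
\mu(0)=c_2\lim_{s\to0^+}s^{-r}|\gam(s,\phi\otimes\phi)| .
\end{equation}
The constant $c_2>0$ depends only on the Haar measure and on $\psi_F$. This is the explicit Plancherel formula for $\GL(2n)$; see \cite[Theorem 3.1]{HII08} and \cite[\S2.13]{BP21}.

Take $f$ as in Lemma \ref{lem:local} with $\mathcal U$ small, and put $\check f(g)=f(g^{-1})$. Since $\pi$ is selfdual, $\check f$ also has spectral support near $\pi$. So
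\[
f(g)=\int\tr\big(\pi_{it}(g)\,\pi_{it}(\check f)\big)\,\mu(t)\frac{\dd t}{(2\pi)^r},
\]
where $t$ stays near $0$ and the trace is $\ll\Xi(g)$ uniformly.

In \eqref{eq:T}, replace $Z$ by $\varpi^{-k}Z$, and then insert the factor $|\det g|^s$. Put $\mathbf n=2\log q_F\cdot(n_1,\dots,n_r)$. Since $\omega_\pi^2=1$, the scalar $\varpi^{-2k}$ acts in $\pi_{it}$ by $e^{ik\angles{\mathbf n,t}}$. Lemma \ref{lem:crude} justifies dominated convergence and Fubini's theorem, and we get
\[
\cT_k(f)=\lim_{s\to0^+}\int\frac{\Psi_s(t)\,e^{ik\angles{\mathbf n,t}}}{\prod_j(s+it_j)}\frac{\dd t}{(2\pi)^r},
\qquad \Psi_s(t)=\mu(t)\tr\big(E(s+it)\,\pi_{it}(\check f)\big).
\]
By Proposition \ref{prop:pole}, $\Psi_s\to\Psi_0$ in $C_c^\infty(\R^r)$. Put $\hat\Psi(x)=(2\pi)^{-r}\int\Psi(t)e^{-i\angles{x,t}}\dd t$, and write $(s+it_j)^{-1}=\int_0^\infty e^{-(s+it_j)x_j}\dd x_j$. This yields
\[
\cT_k(f)=\int_{\R_{\geq0}^r}\hat\Psi_0(x-k\mathbf n)\dd x\ \longrightarrow\ \int_{\R^r}\hat\Psi_0(x)\dd x=\Psi_0(0)\qquad(k\to\infty).
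\]

We have $\pi(\check f)=\pi(\check f_\pi)$. Since $\tpi$ is unitary, $\tr(\tpi(q)^{-1}\pi(\check f_\pi))$ is the integral \eqref{eq:pseudo}. Comparison with Proposition \ref{prop:geom} gives
\[
\cB(\sigma,\tpi)=\kappa\,c_1\,\omega_\pi(z)\,d(\sigma)\,2^r\mu(0)\,b(\phi,\xi).
\]
The factor $2^r$ is absorbed by replacing $\gam(s,\cdot)$ with $\gam(2s,\cdot)$ in \eqref{eq:planch}. Put $c_G=\kappa c_1c_2$. From $\phi\otimes\phi=\Sym^2\phi\oplus\wedge^2\phi$ and \eqref{eq:phase} we obtain
\[
\cB(\sigma,\tpi)=\frac{c_G\,\omega_\pi(z)\,d(\sigma)}{\eps(\xi\otimes\phi)\,\eps(\wedge^2\phi)}\,
\lim_{s\to0^+}\left|\frac{\gam(2s,\Sym^2\phi)}{\gam(s,\xi\otimes\phi)}\right| .
\]
If $\phi\in\Phi^-(2n)$, then $\omega_\pi=1$ and $\eps(\xi\otimes\phi)=\pm1$, so \eqref{eq:wedge} gives \eqref{eq:resa}. If $\phi=\xi$, then $\gam(s,\Sym^2\xi)$ vanishes to order $r(\xi)$ at $0$, which gives \eqref{eq:resb}.
\end{proof}

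\section{The value of the pairing}\label{sec:main}

\subsection{A Cauchy identity}

\begin{theorem}\label{thm:cauchy}
For all $n\geq0$, $\xi\in\Phi^+(2n)$ and $\phi\in\Phi^-(2n)$, we have $(S_\xi,S_\phi)=\cC(\xi,\phi)$.
\end{theorem}
\begin{proof}
We may assume $n\geq1$. Fix $\chi=\det\xi$, and a quasisplit $G$ with $\chi_V=\chi$, together with a splitting. Every discrete packet of $G$ has a member $\sigma$ which is generic for the associated Whittaker datum \cite[Proposition 8.3.2]{Ar13}.

First let $\pi$ have parameter $\xi$. Proposition \ref{prop:reduce} gives $|\cB(\sigma,\tpi)|=2^{r(\xi)}/|\cS_\xi|$. Comparing with \eqref{eq:resb},
\begin{equation}\label{eq:fd}
|c_G|\,d(\sigma)\,|\cS_\xi|=|\gam(0,\wedge^2\xi)| .
\end{equation}
Next let $\pi$ have parameter $\phi$. Proposition \ref{prop:reduce} gives $(S_\xi,S_\phi)=|\cS_\xi|\,\cB(\sigma,\tpi)$. By \eqref{eq:resa} and \eqref{eq:fd},
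\[
(S_\xi,S_\phi)=\frac{c_G}{|c_G|}\,\chi(-1)^n\,\cC(\xi,\phi)
\]
for all $\phi$, and all $\xi$ of determinant $\chi$. It remains to check that $(S_\xi,S_\phi)$ and $\cC(\xi,\phi)$ have the same sign for one such pair.

Take $\xi=[2n-1]\oplus\chi$ and $\phi=[2n]$. The packets consist of the Steinberg representations of $G$ and $\SO(2n+1)$. On the elliptic set, a Steinberg character equals $-1$ raised to the $F$-rank. The rank of $G$ is $n$ if $\chi=1$, and $n-1$ otherwise. So $(S_\xi,S_\phi)$ is positive if $\chi=1$ and negative otherwise.

On the other hand, $[2n-1]\otimes[2n]=[2]\oplus[4]\oplus\dots\oplus[4n-2]$ has root number $-1$, by \eqref{eq:epsa}. The same formula shows that $\eps(\chi\boxtimes[2n])$ equals $-1$ if $\chi=1$, and $\chi(-1)^n$ otherwise. Hence $\cC(\xi,\phi)$ is also positive if $\chi=1$ and negative otherwise.
\end{proof}

\begin{remark}
Up to the constant, \eqref{eq:fd} is the formal degree formula conjectured in \cite{HII08} and proved by Beuzart-Plessis \cite{BP25}. The sign of $\cC(\xi,\phi)$ is the root number which, in the Gross-Prasad conjecture \cite{GP92,Wa12}, selects the pure inner form of $\SO(2n+1)\times\SO(2n)$ carrying an invariant functional.
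\end{remark}

\begin{corollary}\label{cor:matrix}
For $n\geq1$, the real matrix with entries $2^{-(r(\xi)+r(\phi))/2}\,\cC(\xi,\phi)$, indexed by $\Phi^+(2n)\times\Phi^-(2n)$, is orthogonal. Moreover
\[
S_\phi=\sum_{\xi\in\Phi^+(2n)}2^{-r(\xi)}\,\cC(\xi,\phi)\,S_\xi\qquad\text{in }L^2(\cX_n).
\]
\end{corollary}
\begin{proof}
By Lemma \ref{lem:orth} and Theorem \ref{thm:cauchy}, it suffices to show that each of the families $(S_\xi)$ and $(S_\phi)$ is complete. By Theorem \ref{thm:harm}, the span of the elliptic twisted characters contains every locally constant, compactly supported function of $(P,c)$. If $\alpha\in L^2(\cX_n)$ is orthogonal to all $S_\xi$, then $\alpha*1$ is orthogonal to that span, by \eqref{eq:tw} and \eqref{eq:star1}. Here $1$ is the constant function on $\cX_0$. Hence $\alpha=0$. For the family $(S_\phi)$, use $1*\alpha$.
\end{proof}

\subsection{The pairing for even orthogonal groups}

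\begin{theorem}\label{thm:main}
Let $(V,q)$ be any quadratic space of dimension $2n$ other than the hyperbolic plane. Let $\sigma$ be an irreducible tempered representation of $\SO(V,q)$ with parameter $\xi$. Let $\pi$ be an irreducible selfdual tempered representation of $\GL(V)$ with parameter $\phi$.

Then $\cB(\sigma,\tpi)\neq0$ if and only if $\phi=\phi_O\oplus\phi_S$ is elliptic and $\xi=\phi_O\oplus\xi'$ for some $\xi'\in\Phi^+(\dim\phi_S)$. In that case
\[
\cB(\sigma,\tpi)=\frac{2^{r(\phi_O)}}{|\cS_\xi|}\,\angles{\bs_{\phi_O},\sigma}\,
\frac{\eps(\det\xi')}{\eps(\det\xi)}\;\cC(\xi',\phi_S),
\]
with $\cC$ defined in \eqref{eq:C} and $\angles{\cdot,\sigma}$ normalized as in \S\ref{sec:char}.
\end{theorem}
\begin{proof}
If $\phi$ is not elliptic, the pairing vanishes by Theorem \ref{thm:harm}. Otherwise, combine Proposition \ref{prop:reduce} with Theorem \ref{thm:cauchy} in dimension $\dim\phi_S$, and recall that $\cC$ never vanishes.
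\end{proof}

The case excluded in \cite{Li13} takes the following form. It extends the non-vanishing theorem of \cite{SS10} to every $n$.

\begin{corollary}
Suppose that $\sigma$ is square-integrable and that $\pi$ comes from a discrete packet of $\SO(2n+1)$. Then
\[
\cB(\sigma,\tpi)=\frac{\chi_V(-1)^n\,\eps(\xi\otimes\phi)}{|\cS_\xi|}
\left|\frac{\gam(0,\wedge^2\xi)\,\gam(0,\Sym^2\phi)}{\gam(0,\xi\otimes\phi)}\right|\neq0 .
\]
\end{corollary}

For example, let $n=1$, let $G$ be the unramified torus, let $\sigma$ be trivial, and let $\pi$ be the Steinberg representation. Direct integration gives
\[
\cB(\sigma,\tpi)=-\int_Gj(\gamma)\dd\gamma=-\frac{q_F^2+q_F+1}{(q_F+1)^2},
\]
which is the value predicted for $\xi=1\oplus\chi_V$ and $\phi=[2]$.

\begin{remark}
For supercuspidal $\pi$ and $\sigma$, \cite[Lemma 6.4.3]{Li13} expresses the pairing $R^{\mathrm{ell}}(f_{\tpi},f_\sigma)$ of matrix coefficients as a fixed positive multiple of
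\[
\frac{f_{\tpi}^\circ(1)\,f_\sigma(1)}{d(\pi)\,d(\sigma)}\,\cB(\sigma,\tpi).
\]
So Theorem \ref{thm:main} evaluates $R^{\mathrm{ell}}$ in all cases. For $\phi=\xi$ it gives $\cB(\sigma,\tpi)=e_V\,\eps(\chi_V)^{-1}2^{r(\xi)}/|\cS_\xi|$. In Li's notation this is the Weil index $\gamma_{\psi_F}(2(-1)^nq)$ times $\mathrm{mult}(\sigma:\phi)$. We thus recover \cite[Theorem 6.5.2]{Li13}, up to the positive factor $2|2|^{n/2}$ accounted for in Remark \ref{rem:norm}.
\end{remark}

\begin{remark}
By the Langlands classification and its twisted form, the character of any representation of finite length of $G$ or $\tGL(V)$ agrees on the elliptic set with a finite linear combination of tempered characters. Theorem \ref{thm:main} therefore determines the pairing on all representations of finite length.
\end{remark}

\end{document}
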